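\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\def\ca{\check{\alpha}}
\def\ha{\hat{\alpha}}
\def\cb{\check{\beta}}
\def\hb{\hat{\beta}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Unfolding Theorem for Generalized Shrinking Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonance tongues of piecewise-linear, continuous maps pinch to zero width at
``shrinking points''. Simpson and Meiss [{\em Nonlinearity}, 23:3091--3118, 2010]
proved that generic nonlinear terms open the pinch and insert an arc of
saddle-node bifurcations into one side of the tongue. We give a short,
self-contained proof of their theorem for $N$-dimensional maps, including the
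expansions of all the bifurcation surfaces. The primary periodic solutions are
the zeros of one concave function of one variable, and the four
border-collision boundaries are read from its values at four points.
No center manifold is needed, and the smoothness required drops from $C^4$ to $C^3$.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Systems that switch between modes of operation are often modeled by maps that
are continuous, but smooth only on either side of a {\em switching manifold}
\cite{DiBu08}. When a fixed point reaches this manifold, in a
{\em border-collision bifurcation}, periodic solutions may be created.
If the map is piecewise-linear, the resonance tongues in which these solutions
exist typically have points of zero width. Such {\em shrinking points} were
observed in a circle map by Yang and Hao \cite{YaHa87} and unfolded in arbitrary
dimension by Simpson and Meiss \cite{SiMe09}. Later work on the piecewise-linear
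case describes the neighboring tongues \cite{Si17} and explains why the
pinching must occur \cite{Si23}.

The effect of nonlinear terms was determined in \cite{SiMe10}. As the
border-collision parameter $\mu$ increases from zero, the two halves of the
tongue become joined by a small triangular region that has a curve of
saddle-node bifurcations as one side. The proof in \cite{SiMe10}, the only one
we know of, has three stages. It compares two periodic solutions on seven
slices of parameter space, determines ten coefficients of a map on a center
manifold, and then follows the signs of eight coordinates from region to region.

In this paper we replace these stages by a study of one scalar function.
With $p$ and $q$ denoting the other two parameters, suitably scaled, the primary
periodic solutions correspond to the zeros $r$ of a function
\[
G = (\mu-r)p - rq + kr(\mu-r) + \text{higher order terms}, \qquad k>0 .
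\]
A zero gives a true orbit when it lies above two thresholds near $r=0$ and below
two thresholds near $r=\mu$. The four border-collision boundaries are where $G$
vanishes at a threshold, and the saddle-node boundary is where the maximum of
$G$ vanishes. The theorem then follows from concavity.

Several ingredients are borrowed. The construction of $G$ is a
Lyapunov--Schmidt reduction \cite{GoSc85}, in the bordered form used in numerical
bifurcation theory \cite{Go00}. Lemma~\ref{le:flip} and the interpolation between
periodic solutions at a shrinking point are from \cite{SiMe09}, and this use of
determinants goes back to Feigin, see \cite{DiFe99}. Center manifold analogues of
the two expansions in Lemma~\ref{le:G} appear in \cite{SiMe10}, as does the idea
of finding coefficients by substituting known solutions. We prove each of these
facts where it is needed. Our contribution is to obtain $G$ first, directly from
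the hypotheses, and to deduce both the boundaries and admissibility from the
four thresholds.

Sections \ref{sec:BCB}--\ref{sec:GSP} set out the notation and hypotheses.
The function $G$ is constructed in \S\ref{sec:RED}. The expansions and the
unfolding theorem are stated in \S\ref{sec:UNFOLD} and proved in
Appendix~\ref{sec:PROOFS}.

All statements are local: variables and parameters lie in small neighborhoods
of zero, and the neighborhood for the parameters is chosen last. We write $O_j$
for a quantity bounded by a constant times the $j^{\rm th}$ power of the norm of
its arguments. Thus $O_0$ is bounded and $O_1$ is small. We write $a \sim b$ to mean
${\rm sgn}(a) = {\rm sgn}(b)$, where ${\rm sgn}(0)=0$. We often use the fact that
a $C^j$ function vanishing on a coordinate hyperplane is that coordinate times a
$C^{j-1}$ function.

\section{Border-collision bifurcations}
\label{sec:BCB}

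We keep the notation of \cite{SiMe10}. Let $x \in \mathbb{R}^N$,
$s = e_1^{\sf T}x$ and $\xi = (\mu,\eta,\nu)$, and consider
\begin{equation}
f(x;\xi) = \begin{cases} f^\sL(x;\xi), & s \le 0, \\ f^\sR(x;\xi), & s \ge 0, \end{cases}
\qquad f^J(x;\xi) = \mu b(\xi) + A_J(\xi)x + o(|x|) .
\label{eq:f}
\end{equation}
The half-maps $f^\sL$ and $f^\sR$ are $C^K$ near $(x;\xi) = (0;0)$, with
$K \ge 3$, and agree on the switching manifold $s=0$. Hence $A_\sL$ and $A_\sR$
share their last $N-1$ columns. For $\mu = 0$ we also use the piecewise-linear
map $h$ with half-maps
\[
h^J(z) = b(0,\eta,\nu) + A_J(0,\eta,\nu) z ,
\]
which is the limit of (\ref{eq:f}) in the variable $z = x/\mu$ as $\mu \to 0^+$.
We write $u = e_1^{\sf T}z$.

\section{Symbolic dynamics}
\label{sec:SYM}

Symbol sequences $\cT$ have entries in $\{\sL,\sR\}$ and are indexed modulo $n$.
The shift $\cT^{(j)}$ has entries $\cT_{i+j}$, and $\cT^{\overline{j}}$ is $\cT$
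with its $j^{\rm th}$ symbol flipped.

Fix $l,m,n$ with $\gcd(m,n) = 1$ and $2 \le l \le n-2$, and let $dm \equiv 1$
modulo $n$. The {\em rotational} sequence $\cS$ has $\cS_{id} = \sL$ for
$0 \le i \le l-1$ and $\cS_{id} = \sR$ for $l \le i \le n-1$. When indices are
listed in steps of $d$, the $\sL$'s form one block. Up to a shift, it does not
matter at which end we shorten or lengthen this block:
\begin{equation}
\cS^{\overline{0}} =: \check{\cS}, \qquad
\cS^{\overline{(l-1)d}} = \check{\cS}^{(d)}, \qquad
\cS^{\overline{ld}} =: \hat{\cS}, \qquad
\cS^{\overline{-d}} = \hat{\cS}^{(d)} .
\label{eq:flips}
\end{equation}

\section{Periodic solutions}
\label{sec:PER}

A {\em $\cT$-cycle} of $f$ is a sequence $\{x_i\}$, indexed modulo $n$, with
$x_{i+1} = f^{\cT_i}(x_i;\xi)$. It is {\em admissible}, and so an orbit of $f$, if
$s_i \le 0$ whenever $\cT_i = \sL$ and $s_i \ge 0$ whenever $\cT_i = \sR$.
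The same terms apply to $h$. Put
\[
f^\cT = f^{\cT_{n-1}} \circ \cdots \circ f^{\cT_0}, \qquad
M_\cT = A_{\cT_{n-1}} \cdots A_{\cT_0} .
\]
Since $\det(I-XY) = \det(I-YX)$, shifting $\cT$ does not change $\det(I-M_\cT)$.
If this determinant is nonzero at $\xi=0$, the implicit function theorem gives a
unique $\cT$-cycle near the origin. It is $C^K$ in $\xi$ and vanishes when
$\mu=0$. Thus $z_i = x_i/\mu$ is $C^{K-1}$, and for $\mu=0$ it is a $\cT$-cycle of $h$.

We use Cramer's rule in a form that also holds for singular matrices $B$:
\begin{equation}
\det(B)\, e_1^{\sf T}v = \det[Bv, Be_2, \ldots, Be_N] .
\label{eq:cramer}
\end{equation}

\begin{lemma}
\label{le:flip}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item A $\cT$-cycle of $f$ or $h$ whose $j^{\rm th}$ point is on the switching
manifold is also a $\cT^{\overline{j}}$-cycle.
\item If $\{z_i\}$ is a $\cT$-cycle of $h$ and $\{z_i'\}$ is a
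$\cT^{\overline{j}}$-cycle of $h$, then
\[
\det(I-M_\cT)\,u_j = \det(I-M_{\cT^{\overline{j}}})\,u_j' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the half-maps agree on the switching manifold.
For (ii), shift so that $j=0$. Going once around each cycle gives
\[
(I-M_\cT)z_0 = (I + A_{\cT_{n-1}} + \cdots + A_{\cT_{n-1}} \cdots A_{\cT_1})\,b
= (I-M_{\cT^{\overline{0}}})z_0' .
\]
The matrices $I-M_\cT$ and $I-M_{\cT^{\overline{0}}}$ share their last $N-1$
columns, so (\ref{eq:cramer}) gives the result.
\end{proof}

Suppose a $\cT$-cycle and a $\cT^{\overline{j}}$-cycle coincide on a surface in
parameter space, and each is admissible on just one side of it. This is a
{\em border-collision fold} if the two sides are the same, and
{\em border-collision persistence} if they are opposite.

A $\cT$-cycle has a {\em classical saddle-node bifurcation} when the following
standard conditions hold \cite{Ku04}. The only eigenvalue of $D_x f^\cT(x_0;\xi)$
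on the unit circle is an algebraically simple eigenvalue $1$, and its left and
right eigenvectors $\omega$ and $v$ satisfy
\begin{equation}
\omega^{\sf T} D_x^2 f^\cT(v,v) \ne 0, \qquad \omega^{\sf T} D_\xi f^\cT \ne 0 .
\label{eq:SN}
\end{equation}

\section{Generalized shrinking points}
\label{sec:GSP}

Let $\check{\delta} = \det(I-M_{\check{\cS}}(0))$ and
$\hat{\delta} = \det(I-M_{\hat{\cS}}(0))$. When these are nonzero, denote the
$\check{\cS}$ and $\hat{\cS}$-cycles by $\check{x}_i = \mu\check{z}_i$ and
$\hat{x}_i = \mu\hat{z}_i$, and put $y_i = \check{z}_i(0)$ and $t_i = e_1^{\sf T}y_i$.

\begin{definition}
\label{def:gsp}
The map (\ref{eq:f}) has a {\em nondegenerate generalized shrinking point} at $\xi=0$ if
\begin{enumerate}[label=(H\arabic*),leftmargin=3.5em]
\item $\check{\delta} \ne 0$ and $\hat{\delta} \ne 0$;
\item the $\check{\cS}$-cycle $\{y_i\}$ of $h$ is admissible, and $t_i \ne 0$ for $i \ne 0, ld$;
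\item $\check{u}_0 = \eta(1+O_1)$ and $\check{u}_{ld} = \nu(1+O_1)$;
\item $k := k_0/\check{\delta} > 0$, where
$k_0 = \frac{\partial}{\partial\mu}\det\big(I - D_x f^\cS(\check{x}_0(\xi);\xi)\big)\big|_{\xi=0}$;
\item the only eigenvalue of $M_\cS(0)$ of unit modulus is an algebraically simple eigenvalue $1$.
\end{enumerate}
\end{definition}

Each of these is a hypothesis of the main theorem of \cite{SiMe10}, where (H3) is
arranged by a choice of parameters. That theorem also assumes $K \ge 4$ and some
algebraic conditions that force $t_0 = t_{ld} = 0$. We do not need those
conditions, because (H2) and (H3) already give
\begin{equation}
t_0 = t_{ld} = 0, \qquad t_{id} < 0 ~~(0<i<l), \qquad t_{id} > 0 ~~(l<i<n) .
\label{eq:t}
\end{equation}
From now on we assume (H1)--(H5), and use the scaled parameters
\[
p = -\frac{\eta}{t_d} \sim \eta, \qquad q = -\frac{\nu}{t_{(l-1)d}} \sim \nu .
\]

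By (H3), (\ref{eq:flips}) and Lemma~\ref{le:flip}(i), we know two families of $\cS$-cycles:
\begin{equation}
\{\check{x}_i\} \text{ when } \eta = 0, \qquad \{\check{x}_{i+d}\} \text{ when } \nu = 0 .
\label{eq:known}
\end{equation}
For $\mu=0$ the same holds for $h$, with $\check{z}$ in place of $\check{x}$.
Lemma~\ref{le:flip}(ii), with $j = (l-1)d$ and with $j=0$, then gives
\begin{align*}
\det(I-M_\cS)\,\check{u}_{(l-1)d} &= \det(I-M_{\check{\cS}})\,\check{u}_{ld}
&& \text{when } \mu=\eta=0, \\
\det(I-M_\cS)\,\check{u}_d &= \det(I-M_{\check{\cS}})\,\check{u}_0
&& \text{when } \mu=\nu=0 .
\end{align*}
Therefore
\begin{equation}
\det(I-M_\cS(0,\eta,\nu)) = -\check{\delta}(p+q) + O_2 .
\label{eq:det}
\end{equation}

\section{Reduction to a concave function}
\label{sec:RED}

The first lemma of this section finds all $\cS$-cycles near the origin.
The second decides which of them are admissible.

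\begin{lemma}
\label{le:G}
There are $C^K$ functions $G(r;\xi) \in \mathbb{R}$ and
$x_i(r;\xi) \in \mathbb{R}^N$, vanishing when $r=\mu=0$, such that the
$\cS$-cycles near the origin are exactly the sequences $\{x_i(r;\xi)\}$ with
$G(r;\xi)=0$. Moreover $s_0 = t_d r$ and
\begin{align}
s_i &= (\mu-r)t_i + r\,t_{i+d} + (|r|+|\mu|)\,O_1, \label{eq:s} \\
G &= (\mu-r)p - rq + kr(\mu-r) + O_3 . \label{eq:G}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ be the first column of $I-M_{\check{\cS}}(0)$. Set the first component of
$x_0$ equal to $t_d r$, and consider
\begin{equation}
x_0 - f^\cS(x_0;\xi) = t_d\,G\,w .
\label{eq:LS}
\end{equation}
Take as unknowns $-t_d G$ and the last $N-1$ components of $x_0$. The Jacobian
at the origin is then $I-M_{\check{\cS}}(0)$, so there is a unique small
solution, and it is $C^K$ in $(r;\xi)$. It is zero when $r=\mu=0$. Define
$x_{i+1} = f^{\cS_i}(x_i;\xi)$ for $0 \le i \le n-2$. This sequence closes up
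exactly when $G=0$, and by uniqueness every small $\cS$-cycle arises in this way.

At $\xi=0$, both $\{y_i\}$ and $\{y_{i+d}\}$ are $\cS$-cycles of $h$. Hence
$x_i = (\mu-r)y_i + r y_{i+d}$ satisfies $x_{i+1} = \mu b(0) + A_{\cS_i}(0)x_i$
and $s_0 = t_d r$. Together with $G=0$, it is therefore the solution of the
linearized equations. This shows that $G$ has no linear terms. It also gives
(\ref{eq:s}), because the remainder there has gradient $O_1$ and vanishes when $r=\mu=0$.

Now let $B = I - D_x f^\cS(x_0;\xi)$. Differentiating (\ref{eq:LS}) gives
$B\,\partial_r x_0 = t_d G_r w$, so by (\ref{eq:cramer}),
\begin{equation}
\det(B) = G_r \det[w,Be_2,\ldots,Be_N] = G_r\,(\check{\delta}+O_1) .
\label{eq:Gr}
\end{equation}
When $r=\mu=0$ the left side is (\ref{eq:det}). When $r=\eta=\nu=0$ we have
$x_0 = \check{x}_0$, and the left side is $k_0\mu+O_2$. Thus
$G_r(0;\xi) = k\mu-p-q+O_2$. Also $G(0;\xi)$ vanishes when $\mu=0$ and, by
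(\ref{eq:known}), when $\eta=0$. So for some constants $c_1$ and $c_2$,
\[
G = c_1\mu p + r(k\mu-p-q) + c_2 r^2 + O_3 .
\]
When $\nu=0$, (\ref{eq:known}) supplies the zero $r = \mu\check{u}_d/t_d = \mu+O_2$.
Substituting it gives $c_1=1$ and $c_2=-k$, which is (\ref{eq:G}).
\end{proof}

We usually write $G(r)$ for $G(r;\xi)$, and similarly for $x_i$ and $s_i$. Since $G$ is $C^3$,
\begin{equation}
G_r = k(\mu-2r) - p - q + O_2, \qquad G_{rr} = -2k + O_1 < 0 .
\label{eq:slope}
\end{equation}
Thus, for small $\xi$, $G$ is strictly concave on a fixed interval about $r=0$ and
negative at both ends of this interval.

\begin{lemma}
\label{le:adm}
As functions of $r$, each of $s_0$, $s_{ld}$, $s_{(l-1)d}$ and $s_{-d}$ has a
unique zero. Call these thresholds $\ca$, $\ha$, $\cb$ and $\hb$, respectively.
They are $C^K$ in $\xi$, and
\begin{equation}
\ca = 0, \qquad \ha = \mu\,O_1, \qquad \cb = \mu(1+O_1), \qquad \hb = \mu(1+O_1) .
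\label{eq:thr}
\end{equation}
For $\mu>0$, the $\cS$-cycle given by a zero $r$ of $G$ is admissible if and only if
\begin{equation}
\max(\ca,\ha) \le r \le \min(\cb,\hb) .
\label{eq:adm}
\end{equation}
If both inequalities are strict, it has no point on the switching manifold.
\end{lemma}

\begin{proof}
By (\ref{eq:t}) and (\ref{eq:s}), the four functions have linear parts
\[
t_d\,r, \qquad t_{(l+1)d}\,r, \qquad t_{(l-1)d}\,(\mu-r), \qquad t_{-d}\,(\mu-r) .
\]
So they are strictly monotone in $r$, and the implicit function theorem gives
their zeros. These vanish when $\mu=0$, and (\ref{eq:thr}) follows.
Admissibility requires $s_0, s_{(l-1)d} \le 0$ and $s_{ld}, s_{-d} \ge 0$,
which is (\ref{eq:adm}).

For every other index $i$, both $t_i$ and $t_{i+d}$ are nonzero and have the sign
required by $\cS_i$. If (\ref{eq:adm}) holds, then $r/\mu$ is within $O_1$ of
$[0,1]$. By (\ref{eq:s}), $s_i/\mu$ is within $O_1$ of a convex combination of
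$t_i$ and $t_{i+d}$, so it has this sign too.
\end{proof}

\section{Unfolding generalized shrinking points}
\label{sec:UNFOLD}

We first describe the bifurcation surfaces and then the regions that they bound.
The two statements below contain Lemma~9 and Theorem~10 of \cite{SiMe10}
(numbered as in the arXiv version).

\begin{lemma}
\label{le:exp}
Suppose (\ref{eq:f}) is piecewise-$C^K$, $K \ge 3$, and satisfies (H1)--(H5). Then:
\begin{enumerate}[label=\roman*)]
\item $\displaystyle \frac{\check{\delta}}{\hat{\delta}}
= -\frac{t_d\,t_{(l-1)d}}{t_{-d}\,t_{(l+1)d}}$.
\item $\hat{u}_{ld} \sim \eta-\phi_1(\mu,\nu)$ for a $C^{K-1}$ function
$\displaystyle \phi_1 = -\frac{t_d}{t_{(l+1)d}}\,\nu
\Big(k\mu + \frac{\nu}{t_{(l-1)d}} + O_2\Big)$.
\item $\hat{u}_0 \sim \nu-\phi_2(\mu,\eta)$ for a $C^{K-1}$ function
$\displaystyle \phi_2 = \frac{t_{(l-1)d}}{t_{-d}}\,\eta
\Big(k\mu - \frac{\eta}{t_d} + O_2\Big)$.
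\item There is a $C^K$ function
\[
\Lambda(\xi) = \Big(k\mu + \frac{\eta}{t_d} + \frac{\nu}{t_{(l-1)d}}\Big)^2
- \frac{4k}{t_d}\,\mu\eta + O_3
\]
such that the number of $\cS$-cycles near the origin, admissible or not, is two
if $\Lambda>0$, one if $\Lambda=0$ and zero if $\Lambda<0$. Where $\Lambda=0$ and
$\mu>0$, the $\cS$-cycle has a classical saddle-node bifurcation.
\item For $\mu>0$, $\Lambda \le 0$ implies $\eta \le 0$ and $\nu \ge \phi_2$.
The surface $\Lambda=0$ meets $\eta=0$ along $\nu=\zeta_1(\mu)$ and meets
$\nu=\phi_2$ along $\eta=\zeta_2(\mu)$, in both cases tangentially. Here
$\zeta_1$ and $\zeta_2$ are $C^{K-1}$, and
\[
\zeta_1 = -k\,t_{(l-1)d}\,\mu + O_2, \qquad \zeta_2 = k\,t_d\,\mu + O_2 .
\]
\end{enumerate}
\end{lemma}

In \cite{SiMe10}, $\Lambda$ is defined through a center manifold. Its sign counts
$\cS$-cycles there as well, so the regions below are the same as in that paper.
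For general results on the kind of tangency in (v), see \cite{CoDe10}.

\begin{theorem}[Simpson and Meiss]
\label{th:main}
Suppose (\ref{eq:f}) is piecewise-$C^K$, $K \ge 3$, and satisfies (H1)--(H5).
Among small $\xi$ with $\mu>0$, define
\begin{align*}
\Psi_1 &= \{\eta>0,~\nu>0\}, &
Q &= \{\zeta_2<\eta<0,~\phi_2<\nu<\zeta_1\}, \\
\Psi_2 &= \{\eta<\phi_1,~\nu<\phi_2\}, &
\Psi_3 &= Q \cap \{\Lambda>0\} .
\end{align*}
\begin{enumerate}[label=\roman*)]
\item In $\Psi_1$, the $\check{\cS}$-cycle and exactly one $\cS$-cycle are admissible.
They meet in border-collision folds on $\{\nu=0,~\eta>0\}$ and $\{\eta=0,~\nu>\zeta_1\}$.
\item In $\Psi_2$, the $\hat{\cS}$-cycle and exactly one $\cS$-cycle are admissible.
They meet in border-collision folds on $\{\eta=\phi_1,~\nu<\phi_2\}$ and
$\{\nu=\phi_2,~\eta<\zeta_2\}$.
\item In $\Psi_3$, both $\cS$-cycles are admissible. They meet in an admissible,
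classical saddle-node bifurcation on $Q \cap \{\Lambda=0\}$.
\item Border-collision persistence occurs on the other two sides of $\Psi_3$, namely
$\{\eta=0,~0<\nu<\zeta_1\}$ and $\{\nu=\phi_2,~\zeta_2<\eta<0\}$.
\end{enumerate}
\end{theorem}

\section{Conclusions}
\label{sec:CONC}

The unfolding of a generalized shrinking point comes down to locating the zeros
of a concave function in an interval. In $\Psi_1$ and $\Psi_2$ the function
changes sign across the interval, in opposite directions. In $\Psi_3$ it is
negative at both ends and positive somewhere between them. An affine function
cannot do this, which is why $\Psi_3$ is absent for piecewise-linear maps.

Hypothesis (H5) is used only to supply the spectral condition in the definition
of a classical saddle-node bifurcation. All the other conclusions hold without it.
The argument does need a quadratic Taylor polynomial for $G$. It therefore does
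not cover maps with terms of order $|x|^{3/2}$, a case raised in \cite{SiMe10}.

\appendix
\section{Proofs for Section \ref{sec:UNFOLD}}
\label{sec:PROOFS}

\begin{proof}[Proof of Lemma \ref{le:exp}]
Steps 1 and 2 use the values of $G$ at the thresholds, Step 3 its maximum, and
Step 4 its slopes.

\medskip\noindent
{\bf Step 1:} {\em Evaluate $G$ at the four thresholds.}\\
By (\ref{eq:known}), $x_i(\ca) = \check{x}_i$ when $\eta=0$, and
$x_i(\cb) = \check{x}_{i+d}$ when $\nu=0$. So $G(\ca)$ and $G(\cb)$ vanish on these
respective planes. At each threshold $G$ also vanishes when $\mu=0$, so its value
divided by $\mu$ is $C^{K-1}$. From (\ref{eq:G}) and (\ref{eq:thr}) we obtain
\begin{equation}
G(\ca)/\mu = p\,(1+O_1), \qquad G(\cb)/\mu = -q\,(1+O_1) .
\label{eq:Gcheck}
\end{equation}
The same two cycles give $s_{ld}(\ca) = \mu\check{u}_{ld}$ when $\eta=0$, and
$s_{-d}(\cb) = \mu\check{u}_0$ when $\nu=0$. The functions $s_{ld}$ and $s_{-d}$
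vanish at $\ha$ and $\hb$, and have slopes $t_{(l+1)d}+O_1$ and $-t_{-d}+O_1$. Hence
\begin{equation}
\frac{\ca-\ha}{\mu} = \frac{\nu}{t_{(l+1)d}}(1+O_1) + \eta\,O_0, \qquad
\frac{\hb-\cb}{\mu} = \frac{\eta}{t_{-d}}(1+O_1) + \nu\,O_0 .
\label{eq:gap}
\end{equation}
Indeed, the mean value theorem gives these formulas on $\eta=0$ and $\nu=0$
respectively, and they extend off those planes because the left sides are $C^1$.

By (\ref{eq:slope}), $G_r = k\mu-p-q+O_2$ between $\ca$ and $\ha$, and
$G_r = -k\mu-p-q+O_2$ between $\cb$ and $\hb$. With (\ref{eq:Gcheck}) and
(\ref{eq:gap}), the mean value theorem now gives
\begin{equation}
\begin{aligned}
G(\ha)/\mu &= p\,(1+O_1) - \frac{\nu}{t_{(l+1)d}}\,(k\mu-q+O_2), \\
G(\hb)/\mu &= -q\,(1+O_1) - \frac{\eta}{t_{-d}}\,(k\mu+p+O_2) .
\end{aligned}
\label{eq:Ghat}
\end{equation}
By the implicit function theorem, the zero sets of these two functions are
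$C^{K-1}$ graphs $\eta=\phi_1(\mu,\nu)$ and $\nu=\phi_2(\mu,\eta)$. Solving for
$p$ and $q$ gives the expansions in (ii) and (iii). Write
$\hat{\eta} = \eta-\phi_1$ and $\hat{\nu} = \nu-\phi_2$. Then for $\mu>0$,
\begin{equation}
G(\ca) \sim \eta, \qquad G(\cb) \sim -\nu, \qquad
G(\ha) \sim \hat{\eta}, \qquad G(\hb) \sim -\hat{\nu} .
\label{eq:signs}
\end{equation}

\medskip\noindent
{\bf Step 2:} {\em Identify the $\hat{\cS}$-cycle and prove (i)--(iii).}\\
On $\hat{\eta}=0$, $\{x_i(\ha)\}$ is an $\cS$-cycle with $s_{ld}=0$. By
Lemma~\ref{le:flip}(i) and (\ref{eq:flips}), it equals $\{\hat{x}_i\}$. Likewise
$x_i(\hb) = \hat{x}_{i+d}$ on $\hat{\nu}=0$. Therefore
\begin{align*}
\hat{u}_{ld} &= 0, & \mu\hat{u}_0 &= s_0(\ha) = -t_d\,(\ca-\ha)
&& \text{on } \hat{\eta}=0, \\
\hat{u}_0 &= 0, & \mu\hat{u}_{ld} &= s_{(l-1)d}(\hb) = (-t_{(l-1)d}+O_1)(\hb-\cb)
&& \text{on } \hat{\nu}=0 .
\end{align*}
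(Identities obtained by dividing by $\mu$ extend to $\mu=0$ by continuity.)
At $\xi=0$ these surfaces are tangent to $\eta=0$ and $\nu=0$, so (\ref{eq:gap}) gives
\begin{equation}
\frac{\partial\hat{u}_0}{\partial\nu}(0) = -\frac{t_d}{t_{(l+1)d}} > 0, \qquad
\frac{\partial\hat{u}_{ld}}{\partial\eta}(0) = -\frac{t_{(l-1)d}}{t_{-d}} > 0 .
\label{eq:du}
\end{equation}
Hence $\hat{u}_{ld} \sim \hat{\eta}$ and $\hat{u}_0 \sim \hat{\nu}$, which
completes (ii) and (iii). When $\mu=\eta=0$, Lemma~\ref{le:flip}(ii) with $j=-d$ reads
$\det(I-M_\cS)\,\check{u}_{-d} = \det(I-M_{\hat{\cS}})\,\hat{u}_0$.
Differentiating in $\nu$ at zero and using (\ref{eq:det}) and (\ref{eq:du}) gives (i).

\medskip\noindent
{\bf Step 3:} {\em Maximize $G$ and prove (iv).}\\
By (\ref{eq:slope}), $G$ is maximal at a $C^{K-1}$ point
$\rho(\xi) = (k\mu-p-q)/(2k)+O_2$. Let
\[
\Lambda = 4k\,G(\rho) = (k\mu-p-q)^2 + 4k\mu p + O_3 .
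\]
This is the stated expansion, and $\Lambda$ is $C^K$ because
$D\Lambda = 4k\,(D_\xi G)(\rho;\xi)$ is $C^{K-1}$. By concavity, the sign of
$\Lambda$ counts the zeros of $G$. The derivatives $G_p$ and $G_q$ vanish when
$r=\mu=0$, because $G$ does. So for $\mu>0$,
\begin{equation}
(G_p,G_q) = (\mu-r,\,-r) + (|r|+\mu)\,O_1 \ne 0 .
\label{eq:trans}
\end{equation}

Suppose $\Lambda=0$, $\mu>0$ and $r=\rho$. Then $v = \partial_r x_0 \ne 0$
satisfies $Bv=0$, so $1$ is an eigenvalue of $D_x f^\cS$. By (H5) and continuity,
it is simple and is the only one on the unit circle. Its left eigenvector has
$\omega^{\sf T}w \ne 0$, since $\omega^{\sf T}B=0$ and the matrix
$[w,Be_2,\ldots,Be_N]$ in (\ref{eq:Gr}) is nonsingular. Differentiate
(\ref{eq:LS}) twice in $r$, or once in $\xi$, and multiply by $\omega^{\sf T}$:
\[
\omega^{\sf T}D_x^2 f^\cS(v,v) = -t_d\,(\omega^{\sf T}w)\,G_{rr}, \qquad
\omega^{\sf T}D_\xi f^\cS = -t_d\,(\omega^{\sf T}w)\,D_\xi G .
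\]
Both are nonzero, by (\ref{eq:slope}) and (\ref{eq:trans}). This verifies (\ref{eq:SN}).

\medskip\noindent
{\bf Step 4:} {\em Find where a threshold is a double zero and prove (v).}\\
Let $\mu>0$. If $\Lambda \le 0$ then $G \le 0$ everywhere, so $\eta \le 0$ and
$\hat{\nu} \ge 0$ by (\ref{eq:signs}). Next, the $C^{K-1}$ functions
\begin{equation}
G_r(\ca) = k\mu-p-q+O_2, \qquad G_r(\hb) = -k\mu-p-q+O_2
\label{eq:slopes}
\end{equation}
are strictly decreasing in $\eta$ and in $\nu$. Restrict the first to $\eta=0$,
and the second to $\hat{\nu}=0$, where $q=O_2$. The implicit function theorem gives
$C^{K-1}$ functions $\zeta_1$ and $\zeta_2$, with the stated expansions, such that
\begin{equation}
G_r(\ca) \sim \zeta_1-\nu ~\text{ on } \eta=0, \qquad
G_r(\hb) \sim \zeta_2-\eta ~\text{ on } \hat{\nu}=0 .
\label{eq:zeta}
\end{equation}
On each of these two surfaces the threshold in question is a zero of $G$. So
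$\Lambda \ge 0$ there, with equality exactly where the slope in (\ref{eq:zeta})
vanishes. As $D\Lambda \ne 0$ by (\ref{eq:trans}), the contact is a tangency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mu>0$. By Lemma~\ref{le:flip}(i), $\{y_i\}$ is also an $\hat{\cS}$-cycle of
$h$, so $\hat{z}_i(0) = \check{z}_i(0) = y_i$. By (H2), only the indices $0$ and
$ld$ can affect admissibility of the $\check{\cS}$ and $\hat{\cS}$-cycles.
Both symbols are $\sR$ in $\check{\cS}$ and both are $\sL$ in $\hat{\cS}$. Thus
the $\check{\cS}$-cycle is admissible exactly when $\eta,\nu \ge 0$, and the
$\hat{\cS}$-cycle exactly when $\hat{\eta},\hat{\nu} \le 0$. We turn to the $\cS$-cycles.

\medskip\noindent
{\bf Step 1:} {\em Order two thresholds that enclose a zero.}\\
Suppose $G$ has a zero in the closed interval between $\ca$ and $\ha$. Since
$G_r=O_1$ there, $G(\ca) = (\ca-\ha)\,O_1$. By (\ref{eq:Gcheck}) and (\ref{eq:gap}),
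$\eta = (|\eta|+|\nu|)\,O_1$, and hence $\eta = \nu\,O_1$. Then (\ref{eq:gap}) and
$\phi_2 = \eta\,O_1$ give
\begin{equation}
\ca-\ha \sim \nu \sim \hat{\nu} .
\label{eq:orderA}
\end{equation}
In the same way, a zero in the closed interval between $\cb$ and $\hb$ forces
$\nu = \eta\,O_1$, and so
\begin{equation}
\hb-\cb \sim \eta \sim \hat{\eta} .
\label{eq:orderB}
\end{equation}

\medskip\noindent
{\bf Step 2:} {\em Locate the zeros in each region.}\\
In $\Psi_1$, (\ref{eq:signs}) gives $G(\ca) > 0 > G(\cb)$. By concavity, $G$ has
exactly one zero $r$ in $(\ca,\cb)$, and no other zero can satisfy (\ref{eq:adm}).
If $r \le \ha$, then (\ref{eq:orderA}) gives $\nu<0$. If $r \ge \hb$, then
(\ref{eq:orderB}) gives $\eta<0$. Neither holds in $\Psi_1$, so $r$ satisfies
(\ref{eq:adm}) strictly.

In $\Psi_2$, $G(\ha) < 0 < G(\hb)$, so $G$ has exactly one zero $r$ in
$(\ha,\hb)$, and again no other can be admissible. By Step 1, $r \le \ca$ would
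give $\hat{\nu}>0$, and $r \ge \cb$ would give $\hat{\eta}>0$. So $r$ satisfies
(\ref{eq:adm}) strictly.

In $Q$ we have $\eta < 0 < \hat{\nu}$, so $G(\ca)$ and $G(\hb)$ are negative.
By (\ref{eq:zeta}), $G_r(\ca)>0$ at $(\mu,0,\nu)$ and $G_r(\hb)<0$ at
$(\mu,\eta,\phi_2)$. The slopes (\ref{eq:slopes}) decrease in $\eta$ and $\nu$, so
$G_r(\ca) > 0 > G_r(\hb)$ at $\xi$ too. A concave function lies below its tangent
lines, so every zero $r$ lies in $(\ca,\hb)$. By Step 1, $r \le \ha$ would give
$\hat{\nu}<0$, and $r \ge \cb$ would give $\eta>0$. Thus, throughout $Q$, every
zero satisfies (\ref{eq:adm}) strictly. With Lemma~\ref{le:exp}(iv), this proves (iii).

\medskip\noindent
{\bf Step 3:} {\em Classify the border collisions.}\\
On each boundary in the table below, the $\check{\cS}$-cycle (first two rows) or
the $\hat{\cS}$-cycle (last two rows) is admissible and has exactly one point on
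the switching manifold. Up to a shift, it is the $\cS$-cycle at the threshold
$r=\gamma$ shown. Only that one point affects admissibility nearby. If
$G_r(\gamma) \ne 0$, the zero continues smoothly across the boundary, with
\[
r-\gamma \sim -G(\gamma)\,G_r(\gamma) .
\]
The sign of $G(\gamma)$ is given by (\ref{eq:signs}). In the first and last rows
the sign of $G_r(\gamma)$ is (\ref{eq:zeta}). In the middle rows it follows from
concavity, because $G(\ca) > 0 = G(\cb)$ in the second and $G(\ha) = 0 < G(\hb)$
in the third. Condition (\ref{eq:adm}) then gives the fourth column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{boundary} & \gamma & \text{sign of } G_r(\gamma) &
\cS\text{-cycle admissible} & \text{other cycle admissible} \\ \hline
\eta=0,~\nu>0 & \ca & \zeta_1-\nu & \eta\,(\nu-\zeta_1) \ge 0 & \eta \ge 0 \\
\nu=0,~\eta>0 & \cb & - & \nu \ge 0 & \nu \ge 0 \\
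\hat{\eta}=0,~\hat{\nu}<0 & \ha & + & \hat{\eta} \le 0 & \hat{\eta} \le 0 \\
\hat{\nu}=0,~\hat{\eta}<0 & \hb & \zeta_2-\eta & \hat{\nu}\,(\zeta_2-\eta) \le 0 & \hat{\nu} \le 0
\end{array}
\]
In the last row $\phi_1 = \nu\,O_1 = \eta\,O_2$, so $\hat{\eta}<0$ means $\eta<0$.
The two cycles are admissible on opposite sides in the first row when
$0<\nu<\zeta_1$, and in the last row when $\zeta_2<\eta<0$. This proves (iv).
They are admissible on the same side in the middle rows, in the first row when
$\nu>\zeta_1$, and in the last row when $\eta<\zeta_2$. This completes (i) and (ii).
\end{proof}

\end{document}
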